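\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorems*}{Main Theorems}
\newtheorem*{corollaries*}{Corollaries}
\newtheorem*{question*}{Question}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\tup}[1]{\langle #1\rangle}
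\newcommand{\bv}[1]{[\![\,#1\,]\!]}

\title[Forcing choice from the \Vopenka\ scheme]{Global choice and the \Vopenka\ principle can be forced from the choiceless \Vopenka\ scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every countable model of $\ZF$ plus the \Vopenka\ scheme has a class forcing extension that, with suitable classes, satisfies $\GBC$ plus the \Vopenka\ principle. This removes the axiom of choice from the hypothesis of a theorem of Hamkins and answers a question of de Groot and Wo{\l}oszyn. When the rank-Berkeley cardinals are bounded, the forcing is tame and the principle holds for all classes of the extension. One can always keep the ground model as a class if and only if $\ZF$ refutes the existence of a proper class of rank-Berkeley cardinals.
\end{abstract}

\maketitle

\noindent
According to the \emph{\Vopenka\ principle} $\VP$, whenever a proper class consists of structures in one set-sized language, some member of it embeds elementarily into a different member. This is an axiom for G\"odel--Bernays set theory, which I write as $\GB$ when no choice is assumed and as $\GBC$ when global choice is included. The \emph{\Vopenka\ scheme} $\VS$ is its restriction to the classes definable with parameters, and can be added to $\ZF$.

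Hamkins \cite{Ham16} proved that every countable model of $\ZFC+\VS$ has a class forcing extension, with no new sets, satisfying $\GBC+\VP$. Can one start from $\ZF+\VS$ instead? New sets must then be added, and several partial answers are known. Woodin showed that $\ZF+\VS$ and $\ZFC+\VS$ are equiconsistent. The proof, given in detail by de Groot and Wo{\l}oszyn \cite{dGW26}, treats one finite fragment at a time and ends with compactness, so it does not extend the model one began with. Using a theorem of Usuba \cite{Usu21}, they also show that $\ZFC$ alone can always be forced over $\ZF+\VS$. Karagila \cite{Kar26} notes that set forcing yields $\ZFC+\VS$ under the additional axiom of small violations of choice. De Groot and Wo{\l}oszyn ask whether every countable model of $\ZF+\VS$ has a class-generic extension satisfying $\ZFC+\VS$. I shall prove that it does, and that one obtains global choice and the second-order principle as well.

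\begin{maintheorems*}\
\begin{enumerate}
\item Assume $\ZF+\VS$. There is a definable class forcing, satisfying the forcing theorem, that adds a class $A$ of ordinals such that the extension, with the classes definable from $A$, satisfies $\GBC+\VP$. If $\kappa$ is regular and $\DC_{<\kappa}$ holds, one can arrange that no bounded subsets of $\kappa$ are added.
\item Assume $\GB+\VP$. If the rank-Berkeley cardinals are bounded, then there is a definable class forcing whose extension, with all its classes, satisfies $\GBC+\VP$.
\item Every countable model of $\ZF+\VS$ is a transitive class, containing all the ordinals, of some model of $\GBC+\VP$ if and only if $\ZF$ refutes the existence of a proper class of rank-Berkeley cardinals.
\end{enumerate}
\end{maintheorems*}

\noindent
Statement 1 is theorem~\ref{T.main}, statement 2 combines theorems~\ref{T.dichotomy} and~\ref{T.tame}, and statement 3 is theorem~\ref{T.class}. The last shows that the restriction on classes in statement 1 is unavoidable, provided that a proper class of rank-Berkeley cardinals is consistent. I make no assumption either way about this consistency. When such a class exists, I do not claim that the forcing is tame, that is, that it preserves $\GB$ for all class names.

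\begin{corollaries*}\
\begin{enumerate}
\item The countable transitive models of $\ZF+\VS$ and of $\GBC+\VP$ have exactly the same heights.
\item $\GBC+\VP$ is conservative over $\ZF+\DC+\VS$ for assertions about $L(\RR)$.
\end{enumerate}
\end{corollaries*}

\noindent
These are corollaries~\ref{C.heights} and~\ref{C.conservative}.

The proof divides according to a dichotomy that comes from the work of Mohammd \cite{Moh24}. In one case there are many extendible cardinals, and known methods can be combined: Woodin's iterated collapse \cite[theorem 226]{Woo10} and Brooke-Taylor's master condition argument \cite{BT11}. The main new argument concerns the other case, in which there is a proper class of rank-Berkeley cardinals and there may be no extendible cardinals to preserve. There we force with infinitary descriptions of the desired model, and we iterate an elementary embedding to prove the necessary density property. Using infinitary logic and large cardinals to control outer models is an idea I take from M.~C.~Stanley's work, reviewed in \cite{FH16}, and the iterations are those studied by Schlutzenberg \cite{Sch22}.

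\section{Extendible and rank-Berkeley cardinals}

We work without choice. A model of $\ZF$ is regarded as a model of $\GB$ by equipping it with its definable classes, and this turns $\VS$ into $\VP$. As usual, talk of generic extensions can be read either as talk of the forcing relation or as talk of countable models, which need not be well-founded.

An ordinal $\mu>\omega$ is \emph{inaccessible} if no function whose domain belongs to $V_\mu$ has range cofinal in $\mu$. In this case $\tup{V_\mu,\in,V_{\mu+1}}\models\GB$. If $\lambda$ is a limit ordinal and $j:V_\lambda\to V_\theta$ is elementary with critical point $\mu$, then the standard arguments, which use no choice, show that $j$ is the identity on $V_\mu$ and that $\mu$ is an inaccessible limit of inaccessibles.

For a class $A$, a cardinal $\mu$ is \emph{$A$-extendible} if every limit ordinal $\lambda>\mu$ admits an elementary embedding
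$$j:\tup{V_\lambda,\in,A\cap V_\lambda}\to\tup{V_\theta,\in,A\cap V_\theta}$$
with $\crit(j)=\mu$ and $j(\mu)>\lambda$; see \cite{SRK78,Ham16}. \emph{Extendible} means $\emptyset$-extendible.

For $\zeta<\delta$, say that $\delta$ is \emph{rank-Berkeley above $\zeta$} if for every $\alpha>\delta$ there is an elementary $j:V_\alpha\to V_\alpha$ with $\zeta<\crit(j)<\delta$. An infinite cardinal $\delta$ is \emph{rank-Berkeley} if this holds for every $\zeta<\delta$. The notion is due to Schlutzenberg and Woodin; see \cite{Moh24}. If for each $\zeta$ some ordinal is rank-Berkeley above $\zeta$, then by taking closure points we get a proper class of rank-Berkeley cardinals. One can ask the embeddings to fix a given ordinal.

\begin{lemma}\label{L.fix}
Suppose that $\delta$ is rank-Berkeley above $\zeta$ and that $\alpha<\rho$ are limit ordinals above $\delta$. Then there is an elementary $j:V_\rho\to V_\rho$ with $\zeta<\crit(j)<\delta$ and $j(\alpha)=\alpha$.
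\end{lemma}

\begin{proof}
Let $\gamma=\rho\cdot\rho+\alpha$. In $V_{\gamma+\omega}$ we can define $\gamma$ as the largest limit ordinal, then $\rho$ as the largest ordinal with $\rho\cdot\rho\leq\gamma$, and then $\alpha$ as the remainder. So every elementary self-embedding of $V_{\gamma+\omega}$ fixes $\rho$ and $\alpha$. Take one with critical point between $\zeta$ and $\delta$ and restrict it.
\end{proof}

The next lemma is the familiar argument that huge cardinals are \Vopenka.

\begin{lemma}\label{L.local}
If $\lambda$ is a limit ordinal and $j:V_\lambda\to V_\lambda$ is elementary with critical point $\mu$, then $\tup{V_\mu,\in,V_{\mu+1}}$ satisfies that for every class $A$ there is a proper class of $A$-extendible cardinals.
\end{lemma}

\begin{proof}
Given $A\subseteq V_\mu$, let $\mu_1=j(\mu)$, $\mu_2=j(\mu_1)$, $A_1=j(A)$ and $A_2=j(A_1)$. Then
$$\tup{V_\mu,\in,A}\prec\tup{V_{\mu_1},\in,A_1}\prec\tup{V_{\mu_2},\in,A_2},$$
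where the second relation is the image of the first under $j$. For a limit ordinal $\beta$ with $\mu<\beta<\mu_1$, the map $j\res V_\beta$ belongs to the third structure and witnesses there the $A_2$-extendibility of $\mu$ at $\beta$. So the second structure also has a witness. Thus $\mu$ is $A_1$-extendible in the second structure, and so the first has an $A$-extendible cardinal above each $\zeta<\mu$.
\end{proof}

We shall also need to iterate these embeddings. The \emph{iteration} of a pair $\tup{M,e}$, where $M$ is transitive and $e:M\to M$, consists of pairs $\tup{M_\xi,e_\xi}$ and commuting maps $i_{\eta\xi}:M_\eta\to M_\xi$. Begin with $\tup{M_0,e_0}=\tup{M,e}$. At successor stages let $M_{\xi+1}=M_\xi$ and $i_{\xi,\xi+1}=e_\xi$. At a limit stage $\xi$, let $M_\xi$ be the transitive collapse of the direct limit, if this is well-founded. For every $\xi>0$ put
$$e_\xi=\bigcup\{\,i_{\eta\xi}(e_\eta\res x)\mid \eta<\xi,\ x\in M_\eta\,\}.$$
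This recursion is absolute for transitive models of $\ZF$. The following lemma is essentially in \cite[section 3]{Sch22}, and its well-foundedness argument is the classical one for measures.

\begin{lemma}\label{L.iterate}
Let $\rho$ be inaccessible and let $j:V_\rho\to V_\rho$ be elementary with critical point $\mu$. Then the iteration of $\tup{V_\rho,j}$ is defined at every stage $\xi<\rho$, and:
\begin{enumerate}
\item $i_{0\xi}:V_\rho\to M_\xi$ is elementary, it is the identity on $V_\mu$, and $i_{0\xi}(\mu)\geq\xi$.
\item If $\beta<\rho$ is a limit ordinal fixed by $j$ and $s=\tup{V_\beta,j\res V_\beta}$, then $i_{0\xi}(s)$ is the $\xi$th term of the iteration of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the stages reached before any ill-founded limit appears. We show by induction that $e_\xi:M_\xi\to M_\xi$ is elementary and that its restrictions to members of $M_\xi$ belong to $M_\xi$. This is clear for $\xi=0$. If it holds below $\xi>0$, then the maps $i_{\eta\xi}$ are elementary and cofinal, and $M_\xi\models\ZF$. The maps $i_{\eta\xi}(e_\eta\res V_\nu^{M_\eta})$ belong to $M_\xi$ and are elementary embeddings between rank initial segments of $M_\xi$. They cohere, since $i_{\eta\eta'}(e_\eta\res x)\subseteq e_{\eta'}$, and their domains cover $M_\xi$. So their union $e_\xi$ is $\Delta_0$-elementary and cofinal. Such a map between models of $\ZF$ is fully elementary, by induction on quantifier complexity: an existential witness can be bounded by a set in the range, and collection absorbs the bounded quantifier.

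Since $i_{0\xi}(j\res V_{\mu+1})\subseteq e_\xi$, the critical point of $e_\xi$ is $i_{0\xi}(\mu)$. These ordinals therefore increase strictly, and statement 1 follows.

For statement 2, write $i_{0\xi}(s)=\tup{K_\xi,f_\xi}$. Then $K_\xi$ is a rank initial segment of $M_\xi$ of limit height. Since $i_{0\xi}(j\res V_{\beta+1})\subseteq e_\xi$, we have $f_\xi=e_\xi\res K_\xi$ and $e_\xi(K_\xi)=K_\xi$. Thus $K_{\xi+1}=K_\xi$, and at limit stages $K_\xi$ is the direct limit of the earlier $K_\eta$. In both cases the sets $i_{\eta\xi}(x)$ with $\eta<\xi$ and $x\in K_\eta$ cover $K_\xi$, so $f_\xi$ is the union of the corresponding maps $i_{\eta\xi}(f_\eta\res x)$. This is the recursion that defines the iteration of $s$.

Finally, suppose that the first ill-founded limit occurs at $\xi<\rho$. By cofinality there is a least $\nu<\rho$ that is sent into its ill-founded part. Choose a limit ordinal $\beta$ with $\nu<\beta<\rho$ and $j(\beta)=\beta$, and let $s$ be as above. Then $V_\rho$ sees that $\nu$ is the least ordinal sent into the ill-founded part at the first ill-founded stage of the iteration of $s$. The ill-founded part has no least ordinal, so for some $\eta<\xi$ there is $\nu'<i_{0\eta}(\nu)$ that is also sent into it. Now the iteration of $i_{0\eta}(s)$ is a tail of the iteration of $s$. The model $M_\eta$ has height at least $\rho$ and so computes this tail correctly. By elementarity, $i_{0\eta}(\nu)$ is the least ordinal that the tail sends into the ill-founded part, contrary to the choice of $\nu'$.
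\end{proof}

\section{A large-cardinal dichotomy for \Vopenka's principle}

With choice, $\VP$ is equivalent to the existence of an $A$-extendible cardinal for every class $A$ \cite[theorem 6]{Ham16}. That proof relies on the Kunen inconsistency. Without choice, rank-Berkeley cardinals are the only obstacle. For definable classes this is the substance of Mohammd's analysis \cite{Moh24}, and I give a proof for arbitrary classes.

\begin{theorem}\label{T.dichotomy}
Assume $\GB+\VP$. Either there is a proper class of rank-Berkeley cardinals, or for every class $A$ there is a proper class of $A$-extendible cardinals.
\end{theorem}

\begin{proof}
Suppose that the rank-Berkeley cardinals are bounded. Then for all sufficiently large $\zeta$, no ordinal is rank-Berkeley above $\zeta$. Fix such a $\zeta$ and a class $A$. We shall find an $A$-extendible cardinal above $\zeta$.

For a limit ordinal $\lambda>\zeta$, a \emph{$\lambda$-embedding} is an elementary map from $\tup{V_\lambda,\in,A\cap V_\lambda}$ to some $\tup{V_\theta,\in,A\cap V_\theta}$ that fixes every ordinal up to and including $\zeta$. Call $\eta$ \emph{mobile} if for every limit $\lambda>\max(\eta,\zeta)$ some $\lambda$-embedding sends $\eta$ above $\lambda$. If $\eta$ is not mobile, let $b(\eta)$ be the least $\lambda$ at which this fails. By restriction, no $\lambda$-embedding with $\lambda\geq b(\eta)$ sends $\eta$ above $b(\eta)$.

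There is a mobile ordinal. If not, apply $\VP$ to the structures
$$\tup{V_{b(\eta)},\in,A\cap V_{b(\eta)},\eta,\xi}_{\xi\leq\zeta},$$
where $\eta>\zeta$ is closed under $b$. We obtain a $b(\eta)$-embedding that sends one closure point $\eta$ to a different, hence larger, closure point. The latter exceeds $b(\eta)$, which is impossible.

Let $\eta$ be the least mobile ordinal, so that $\eta>\zeta$. For $\zeta<\delta\leq\eta$, let $\alpha_\delta$ be the least $\alpha>\delta$ such that $V_\alpha$ has no elementary self-embedding with critical point strictly between $\zeta$ and $\delta$. Take any limit $\lambda$ above all the $\alpha_\delta$ and above $b(\xi)$ for all $\xi<\eta$. Let $j:V_\lambda\to V_\theta$ be a $\lambda$-embedding with $j(\eta)>\lambda$. It suffices to show that $\crit(j)=\eta$.

First, $j$ maps $\eta$ into $\eta$. For if $\xi<\eta\leq j(\xi)$, and $k$ is a $\theta$-embedding with $k(\eta)>\theta$, then $k\circ j$ sends $\xi$ above $b(\xi)$. Consequently, if $\crit(j)<\eta$, then $\delta=\sup_n j^n(\crit(j))$ is at most $\eta$, and $j(\delta)=\delta$. The ordinal $\alpha_\delta$ has the same definition from $\zeta$ and $\delta$ in $V_\lambda$ as in $V_\theta$, so $j$ fixes it. But then $j\res V_{\alpha_\delta}$ contradicts the definition of $\alpha_\delta$.
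\end{proof}

\section{Forcing choice from extendible cardinals}

For an ordinal $\gamma$, the principle $\DC_\gamma$ says that if $F$ assigns a nonempty subset of $X$ to each sequence in $X^{<\gamma}$, then $F$ has a \emph{path}, meaning a function $f:\gamma\to X$ with $f(\xi)\in F(f\res\xi)$ for all $\xi<\gamma$. We write $\DC_{<\kappa}$ when this holds for all $\gamma<\kappa$. So $\DC$ is $\DC_\omega$, and $\DC_{<\omega}$ is a theorem of $\ZF$. Regular cardinals are understood to be infinite. The next facts are standard.

\begin{lemma}\label{L.DC}\
\begin{enumerate}
\item If $\DC_{<\gamma}$ holds and $\gamma$ is not a regular cardinal, then $\DC_\gamma$ holds.
\item If $\kappa$ is regular and $\DC_{<\kappa}$ holds, then ${<}\kappa$-closed set forcing adds no sequences of ground model sets of length less than $\kappa$, and it preserves $\DC_{<\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
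Statement 1 is trivial unless $\gamma$ is a singular limit ordinal. In that case $\DC_{<\gamma}$ extends any partial path to any greater length below $\gamma$, and $\DC_{\operatorname{cf}(\gamma)}$ chooses a chain of partial paths with lengths cofinal in $\gamma$. For statement 2, use $\DC_{<\kappa}$ to choose a descending sequence of conditions deciding the successive terms of the given sequence, or supplying names for the successive terms of a path, and take a lower bound.
\end{proof}

Call $\lambda$ \emph{suitable} if $V_\lambda$ satisfies a fixed finite fragment of $\ZF$, large enough that for forcing notions in $V_\lambda$ the forcing theorem holds in $V_\lambda$ and $V_\lambda[H]=V[H]_\lambda$. By reflection there is a proper class of suitable ordinals. For such $\lambda$, an elementary $j:V_\lambda\to V_\theta$ lifts to $j:V_\lambda[H]\to V_\theta[H^*]$, by the rule $j(\sigma^H)=j(\sigma)^{H^*}$, whenever $H^*$ is generic for the image forcing and $j[H]\subseteq H^*$. In particular, an extendible cardinal $\delta$ remains extendible after any forcing in $V_\delta$.

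For regular $\kappa<\delta$, let $\Col(\kappa,{<}V_\delta)$ consist of the partial functions $p$ on $\delta\times\kappa$ of size less than $\kappa$ with $p(\alpha,\xi)\in V_{\alpha+1}$, ordered by extension. It adds a surjection from $\kappa$ onto each $V_{\alpha+1}$ with $\alpha<\delta$. The union of a directed family of conditions indexed by an ordinal below $\kappa$ is a condition. This needs no choice, because the domains carry canonical well-orders.

\begin{lemma}[Woodin]\label{L.collapse}
If $\kappa$ is regular, $\DC_{<\kappa}$ holds and $\delta>\kappa$ is extendible, then $\Col(\kappa,{<}V_\delta)$ forces $\DC_{<\delta}$.
\end{lemma}

\begin{proof}
No ordinal strictly between $\kappa$ and $\delta$ remains a cardinal, so by lemma~\ref{L.DC} it suffices to force $\DC_\kappa$. Suppose that $p$ forces that $\dot F$ and $\dot X$ form a counterexample. Take a suitable $\lambda>\delta$ with these names in $V_\lambda$, and an elementary $j:V_\lambda\to V_\theta$ with critical point $\delta$ and $j(\delta)>\lambda$. Let $H^*\subseteq\Col(\kappa,{<}V_{j(\delta)})$ be generic with $p\in H^*$, and let $H$ be its restriction to $\Col(\kappa,{<}V_\delta)$. The conditions of $H$ lie in $V_\delta$, so $j$ lifts to $j:V_\lambda[H]\to V_\theta[H^*]$. Put $X=\dot X^H$ and $F=\dot F^H$.

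Every sequence from $X$ of length less than $\kappa$ in $V[H^*]$ lies in $V[H]$. Indeed, by lemma~\ref{L.DC} we can choose names in $\dom(\dot X)$ for its terms, and the sequence of names lies in $V$. Also, $X$ is well-orderable in $V[H^*]$, since $V_\lambda$ is. So in $V[H^*]$ we can build a path $f:\kappa\to X$ for $F$ by recursion. For $\xi<\kappa$ we have $j(f\res\xi)=(j\circ f)\res\xi$. Hence $j\circ f$ is a path for $j(F)$, and it belongs to $V[H^*]_\theta=V_\theta[H^*]$. By elementarity $F$ has a path in $V_\lambda[H]$, a contradiction.
\end{proof}

\begin{theorem}\label{T.tame}
Assume $\GB$, and suppose that for every class $A$ there is a proper class of $A$-extendible cardinals. Let $\kappa$ be regular with $\DC_{<\kappa}$. Then there is a class forcing, definable from $\kappa$, which satisfies the forcing theorem, adds no sequences of ground model sets of length less than $\kappa$, and whose extension, with all its classes, satisfies $\GBC+\VP$.
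\end{theorem}

\begin{proof}
Let $\delta_0=\kappa$, let $\delta_{i+1}$ be the least extendible cardinal above $\delta_i$, and take suprema at limits. A \emph{closure point} is an inaccessible $\gamma$ with $\delta_\gamma=\gamma$. We define forcing notions $\PP_i$ by recursion. In an extension $V[G_i]$ by $\PP_i$, let $\kappa_i$ be the least regular cardinal that is at least $\delta_i$, and let $\QQ_i$ be $\Col(\kappa_i,{<}V_{\delta_{i+1}})$ as computed there. A condition in $\PP_k$ is a function $p$ such that
\begin{itemize}
\item $\dom(p)\subseteq k$, and $\dom(p)\cap\gamma$ is bounded in $\gamma$ for each closure point $\gamma$;
\item each $p(l)$ is a $\PP_l$-name in $V_{\delta_{l+1}}$ that is forced to belong to $\QQ_l$.
\end{itemize}
Put $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and $q\res l\Vdash q(l)\supseteq p(l)$ for all $l\in\dom(p)$. Our forcing is $\PP=\PP_\Ord=\bigcup_k\PP_k$.

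Since $\PP_i\in V_{\delta_{i+1}}$, the cardinal $\delta_{i+1}$ is extendible in $V[G_i]$, and hence $\kappa_i<\delta_{i+1}$. Suppose that we define an element of $\QQ_i$ in $V[G_i]$ from $G_i$ and ground model parameters. Its possible ranks are bounded below the inaccessible $\delta_{i+1}$. So it has a canonical name in $V_{\delta_{i+1}}$: take all pairs $\tup{\sigma,r}$ such that $\sigma\in V_\beta$ and $r$ forces $\sigma$ to belong to it, for the least $\beta$ for which this works. These canonical names take the place of the maximum principle.

For $i<k\leq\Ord$, the forcing $\PP_k$ factors in the usual way as $\PP_i$ followed by a tail $\PP^i_k$. The tail consists of the conditions whose domains are disjoint from $i$. In $V[G_i]$ it is ordered by setting $q\leq p$ when $r\cup q\leq r\cup p$ for some $r\in G_i$.

\smallskip\noindent\emph{The tails are directed closed.}
I claim that in $V[G_i]$, every directed subset of $\PP^i_k$ indexed by an ordinal $\gamma<\kappa_i$ has a lower bound. Let $r\in G_i$ force that $\dot s$ enumerates such a set in length $\gamma$. Let $d$ be the union of the domains of those $p$ for which some $r'\leq r$ forces $\dot s(\xi)=\check p$ for some $\xi<\gamma$. This union is indexed by a subset of $\PP_i\times\gamma$, a set whose rank is below every closure point above $i$. So $d$ is bounded below every closure point.

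For $l\in d$, let $q(l)$ be the canonical name for the union of the values $p(l)^{G_l}$, where $p$ is in the range of $\dot s^{G_i}$ and $l\in\dom(p)$. If $r\notin G_l$ or this union is not in $\QQ_l$, use the empty condition instead. We check by induction on $l$ that
$$r'\cup(q\res l)\leq r'\cup(p\res l)$$
whenever $r'\leq r$ forces $\check p$ to be in the range of $\dot s$. Limit stages are immediate. If this holds at $l$, then any $G_l$ containing $r\cup(q\res l)$ contains $p\res l$ for every $p$ in the range of $\dot s^{G_i}$. So the values $p(l)^{G_l}$ form a directed family. As $\gamma<\kappa_i\leq\kappa_l$, their union is in $\QQ_l$, which gives the inequality at $l+1$. Thus $q$ is a lower bound.

\smallskip\noindent\emph{Each $\PP_i$ forces $\DC_{<\kappa_i}$.}
By lemma~\ref{L.DC} it is enough to force $\DC_{<\delta_i}$, and we argue by induction. The successor step is lemma~\ref{L.collapse}. If $k$ is a limit, then for each $i<k$ the tail $\PP^i_k$ is ${<}\kappa_i$-closed and so preserves $\DC_{<\kappa_i}$. Hence $\PP_k$ forces $\DC_{<\delta_k}$. Note also that for $i>0$, every member of $V_{\delta_i}$ is well-orderable in $V[G_i]$ with size less than $\delta_i$.

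\smallskip\noindent\emph{The extension satisfies $\GBC$.}
The forcing relation for atomic formulas can be computed in the complete set-sized subforcings $\PP_i$. So the forcing theorem holds for $\PP$, and with it elementary class comprehension in $V[G]$. The generic surjections provide a class well-order of $V$, and by evaluating names, a class well-order of $V[G]$.

Let $F$ be a class function in $V[G]$ whose domain is an ordinal $\gamma$, and choose $i$ with $\gamma<\kappa_i$. Working in $V[G_i]$, below any tail condition forcing that $\dot F$ is such a function, choose a descending sequence of conditions $q_\xi$ and $\PP$-names $\tau_\xi$ such that $q_\xi$ forces $\dot F(\xi)=\tau_\xi$. The principle $\DC_\gamma$ applies to this class of choices, because by replacement they can all be made within a single $V[G_i]_\alpha$ with $\alpha$ of cofinality $\kappa_i$. The sequence has a lower bound. By density, therefore, $F(\xi)=\tau_\xi^G$ for some sequence of names lying in $V[G_i]$. These are all $\PP_k$-names for some $k\geq i$, so $F\in V[G_k]$. If $F$ has values in $V$, we may use check names, and then $F\in V[G_i]$.

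Every set of $V[G]$ is well-orderable in some $V[G_k]$, so this proves replacement, separation and power set. The case $i=0$ shows that no sequences of ground model sets of length less than $\kappa$ are added.

\smallskip\noindent\emph{The extension satisfies $\VP$.}
Here we follow Brooke-Taylor's density argument \cite{BT11}. Suppose that $p$ forces that $\dot{\mathcal M}$ is a proper class of $\dot{\mathcal L}$-structures that violates $\VP$. Let $A$ code the sequence of pairs $\tup{\delta_i,\PP_i}$ together with the class
$$B=\{\,\tup{q,\tau}\mid q\Vdash\tau\in\dot{\mathcal M}\,\}.$$
Let $\mu$ be $A$-extendible with $p,\dot{\mathcal L}\in V_\mu$. Choose $q\leq p$ and $\tau$ such that $q$ forces $\tau$ to be a member of $\dot{\mathcal M}$ of rank at least $\mu$. Fix $\nu\geq\mu$ such that $q\in\PP_\nu$ and $\tau$ is a $\PP_\nu$-name, and a suitable $\lambda>\delta_{\nu+1}$ with $\tau\in V_\lambda$. Let $j:V_\lambda\to V_\theta$ witness the $A$-extendibility of $\mu$.

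For $i<\mu$ we have $j(\delta_i)=\delta_i<\lambda<j(\mu)$, and so $\delta_i<\mu$. Thus $\mu$ is a closure point. It follows that for each $r\in\PP_\nu$ the restriction $r\res\mu$ lies in $V_\mu$, and hence $j(r)\res j(\mu)=r\res\mu$.

Let $k=j(\mu)$, and take $G_k$ generic with $q\in G_k$. In $V[G_k]$ consider
$$S=\{\,j(r)\res[k,j(\nu))\mid r\in G_\nu\,\}.$$
This set is directed in the tail $\PP^k_\Ord$, because $G_\nu$ is directed and the omitted parts $r\res\mu$ belong to $G_k$. Since $\PP_\nu\in V_{\delta_k}$, it can be indexed by an ordinal below $\kappa_k$. So it has a lower bound. Extend $G_k$ to a generic $G$ containing this bound. Then $j[G_\nu]\subseteq G_{j(\nu)}$, and $j$ lifts in $V[G]$ to
$$j:V_\lambda[G_\nu]\to V_\theta[G_{j(\nu)}].$$

Put $M=\tau^G$. Since $q,j(q)\in G$ and $\tup{j(q),j(\tau)}\in B$, both $M$ and $j(M)$ belong to $\dot{\mathcal M}^G$. They are distinct, since $M$ has rank below $\lambda$ and $j(M)$ has rank at least $j(\mu)$. The language is fixed pointwise, because its name lies in $V_\mu$. So $j$ restricts to an elementary embedding of $M$ into $j(M)$, contrary to the choice of $p$.
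\end{proof}

\section{Forcing choice from rank-Berkeley cardinals}

In the other case of the dichotomy, the preceding section applies only locally, inside the structures $V_\mu$ of lemma~\ref{L.local}. The resulting extensions $V_\mu[g]$ need not cohere as $\mu$ varies. We shall nevertheless assemble their properties into one extension of $V$.

Let $T$ be the theory, in the language with $\in$ and a unary predicate $A$, consisting of $\ZF$ with $A$ allowed in the schemes, the assertions $A\subseteq\Ord$ and $V=L[A]$, and the \Vopenka\ scheme for classes definable using $A$. A model of $T$, with its definable classes, satisfies $\GBC+\VP$.

\begin{theorem}\label{T.Berkeley}
Assume $\ZF$ and that there is a proper class of rank-Berkeley cardinals. Let $\kappa$ be regular with $\DC_{<\kappa}$. Then there is a class forcing, definable from $\kappa$, which satisfies the forcing theorem, adds no ordinals and no bounded subsets of $\kappa$, and adds a class $A$ such that $\tup{V[G],\in,A}\models T$.
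\end{theorem}

The proof occupies this section, and these hypotheses are in force throughout. Let $b$ be the set of bounded subsets of $\kappa$ in $V$. A \emph{world} is a triple $\tup{\theta,A,C}$, lying in some set forcing extension of $V$, such that $A,C\subseteq\theta$ and the following hold for $U=L_\theta[A]$.
\begin{enumerate}
\item[(a)] $\tup{U,\in,A}\models T$.
\item[(b)] $C$ is unbounded in $\theta$, and $C\cap\gamma\in U$ for all $\gamma<\theta$.
\item[(c)] $\tup{L_\gamma[A],\in,A\cap\gamma}\prec\tup{U,\in,A}$ for all $\gamma\in C$.
\item[(d)] Every bounded subset of $\kappa$ in $U$ belongs to $b$.
\end{enumerate}
The world \emph{contains} $x$ if $x\in U$. Being a world is absolute for transitive models of $\ZF$, given the parameters $\kappa$ and $b$. Below, $V_\alpha$ always refers to the ground model.

\begin{lemma}\label{L.worlds}
For every $\alpha$ there is a world containing $V_\alpha$.
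\end{lemma}

\begin{proof}
Let $\mu>\max(\alpha,\kappa)$ be the critical point of an elementary self-embedding of some $V_\lambda$ with $\lambda$ a limit. By lemma~\ref{L.local}, theorem~\ref{T.tame} applies in $\tup{V_\mu,\in,V_{\mu+1}}$. Let $g$ be $V$-generic for the resulting forcing, which is a subset of $V_\mu$, and put $U=V_\mu[g]$. Each subset of $U$ in $V[g]$ has a name contained in $V_\mu$. So $U$, with all these subsets as classes, satisfies $\GBC+\VP$.

Using global choice, code $U$ by a set $A\subseteq\mu$ with $U=L_\mu[A]$. Let $C$ consist of all $\gamma<\mu$ with the property in (c). The satisfaction relation of $\tup{U,\in,A}$ is one of our classes, so replacement shows that $C$ is unbounded, and separation puts its proper initial segments in $U$. Clause (d) holds by theorem~\ref{T.tame}. Thus $\tup{\mu,A,C}$ is a world.
\end{proof}

The conditions of our forcing will be statements about $A$ and $C$. In $V$, form the class of \emph{sentences} from the atoms ``$\beta\in\dot A$'' and ``$\beta\in\dot C$'', for ordinals $\beta$, by closing under negation and under conjunctions and disjunctions of arbitrary sets of sentences. A pair $A,C$ of sets of ordinals, in any extension of $V$, makes each sentence true or false.

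A \emph{name} is, recursively, a set of pairs $\tup{\sigma,p}$ with $\sigma$ a name and $p$ a sentence. Its value at $A,C$ is
$$\tau^{A,C}=\{\,\sigma^{A,C}\mid\tup{\sigma,p}\in\tau\text{ and $p$ is true of }A,C\,\}.$$
The usual recursion for Boolean values, with formal conjunctions and disjunctions in place of infima and suprema, assigns to each $\Delta_0$ formula $\varphi$ and names $\vec\tau$ a sentence $\bv{\varphi(\vec\tau)}$. For instance,
$$\bv{\sigma\in\tau}=\bigvee_{\tup{\pi,p}\in\tau}\bigl(p\wedge\bv{\sigma=\pi}\bigr).$$
By induction, this sentence is true of $A,C$ exactly when $\varphi(\vec\tau^{\,A,C})$ holds. No genericity is involved.

There are likewise names $\dot A_\gamma$ and $\dot L_\gamma$ whose values are always $A\cap\gamma$ and $L_\gamma[A]$. To form $\dot L_{\gamma+1}$, include one name for each first-order definition over $\dot L_\gamma$ and $\dot A_\gamma$ with parameters from $\dom(\dot L_\gamma)$, and take unions at limits. All these constructions are absolute for transitive models of $\ZF$. By (a) and (b), a world that contains $\tau$ also contains $\tau^{A,C}$.

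Call a sentence $p$ \emph{possible} if for every $\alpha$, some condition in some set forcing forces that there is a world containing $V_\alpha$ in which $p$ is true. This is a first-order property of $p$. By lemma~\ref{L.worlds}, the trivially true sentence is possible. Note that a world containing $V_\alpha$ contains every smaller $V_{\alpha'}$.

\begin{lemma}\label{L.disjunction}
If $\bigvee\Phi$ is possible, then some $p\in\Phi$ is possible.
\end{lemma}

\begin{proof}
Otherwise, for each $p\in\Phi$ let $\alpha_p$ be least such that $p$ is true in no world containing $V_{\alpha_p}$. Then $\bigvee\Phi$ is true in no world containing $V_\alpha$, where $\alpha=\sup_p\alpha_p$.
\end{proof}

The next lemma is the heart of the argument. In each sufficiently large world, the value of a name appears at some level $L_\gamma[A]$ with $\gamma\in C$. The difficulty is that $\gamma$ might have to increase without bound as the worlds grow. Iterating an embedding shows that it need not.

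\begin{lemma}\label{L.bound}
Suppose that $p$ is possible and $\tau$ is a name. Then for some ordinal $\gamma$ the sentence $p\wedge r_\gamma$ is possible, where $r_\gamma$ is $(\gamma\in\dot C)\wedge\bv{\tau\in\dot L_\gamma}$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $p,\tau,\kappa,b\in V_\zeta$, and let $\delta>\zeta$ be rank-Berkeley. By lemma~\ref{L.disjunction} it suffices to show that
$$q=p\wedge\bigvee_{\gamma<\delta}r_\gamma$$
is possible. Fix a limit ordinal $\alpha>\delta$. We must find a world containing $V_\alpha$ in which $q$ is true.

Since $p$ is possible, some set forcing extension $V[g]$ has a world $\tup{\theta,A,C}$ that contains $V_{\alpha+\omega}$ and makes $p$ true. Put $U=L_\theta[A]$. As $\tau^{A,C}\in U$, there is $\gamma<\theta$ for which $r_\gamma$ is true in this world. This $\gamma$ may be much larger than $\delta$.

In $V$, choose an inaccessible $\rho>\theta$. One exists because there is a proper class of critical points. By lemma~\ref{L.fix}, there is an elementary $j:V_\rho\to V_\rho$ with $\zeta<\crit(j)<\delta$ and $j(\alpha)=\alpha$. Iterate it $\gamma+1$ times, obtaining from lemma~\ref{L.iterate} an elementary embedding
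$$i:V_\rho\to N$$
into a transitive set $N\in V$. This map fixes $p$, $\tau$, $\kappa$ and $b$, and $i(\delta)>\gamma$. By the absoluteness of our constructions,
$$i(q)=p\wedge\bigvee_{\gamma'<i(\delta)}r_{\gamma'},$$
and so $i(q)$ is true in our world.

Our world also contains $i(V_\alpha)$. Indeed, the pair $s=\tup{V_\alpha,j\res V_\alpha}$ belongs to $V_{\alpha+\omega}$ and hence to $U$. Since $U$ is a transitive model of $\ZF$ and $\gamma+1<\theta$, it computes the $(\gamma+1)$st term of the iteration of $s$. By lemma~\ref{L.iterate} this term is $i(s)$.

We now transfer the existence of such a world to $N$. The height of $N$ is at least $\rho$, so there is a transitive $z\in N$ containing $\theta$, $\kappa$, $b$, $i(V_\alpha)$ and $i(q)$. Let $h$ be $V[g]$-generic for the collapse $\Col(\omega,z)$. It is also $N$-generic, and $N[h]$ has a real coding $z$. Consider the assertion
\begin{quote}
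there are $A',C'\subseteq\theta$ such that $\tup{\theta,A',C'}$ satisfies (a)--(d), the set $i(V_\alpha)$ belongs to $L_\theta[A']$, and $i(q)$ is true of $A',C'$.
\end{quote}
The height $\theta$ is fixed here, so this assertion is $\Sigma^1_1$ in the real coding $z$. It holds in $V[g][h]$, and therefore, by Mostowski absoluteness, it holds in $N[h]$.

So $N$ satisfies that some condition in some set forcing forces that there is a world containing $i(V_\alpha)$ in which $i(q)$ is true. By elementarity, $V_\rho$ satisfies the same statement about $V_\alpha$ and $q$. A $V$-generic filter for a forcing in $V_\rho$ is $V_\rho$-generic, and being a world is absolute. Hence the statement holds in $V$, as required.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T.Berkeley}]
Let $\PP$ be the class of possible sentences, preordered by setting $p\leq q$ when $p\wedge\neg q$ is not possible. Let $G\subseteq\PP$ be generic. By lemma~\ref{L.disjunction} and density, $G$ contains exactly one of $p$ and $\neg p$ for each sentence $p$. For the same reason, it contains a disjunction exactly when it contains some disjunct, and dually for conjunctions. It also contains every sentence that is true in all worlds. Pairs $\tup{\sigma,p}$ with $p$ impossible contribute nothing to the value of a name under $G$, so our names serve as $\PP$-names. Put
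$$A=\{\,\beta\mid(\beta\in\dot A)\in G\,\}\qquad\text{and}\qquad C=\{\,\beta\mid(\beta\in\dot C)\in G\,\}.$$

Over a well-founded ground model, $G$ consists of the sentences true of $A,C$, and $V[G]$ consists of the values of the names. In general $V[G]$ is the quotient of the names, with equality and membership given by $\bv{\sigma=\tau}\in G$ and $\bv{\sigma\in\tau}\in G$. This is well defined because the equality axioms are true in all worlds. In either case, induction on the $\Delta_0$ formula $\varphi$ gives
$$V[G]\models\varphi(\vec\tau^{\,G})\quad\text{if and only if}\quad\bv{\varphi(\vec\tau)}\in G,$$
and the check names embed $V$ as a transitive part of $V[G]$. In particular, $p$ forces an atomic formula $\varphi$ exactly when $p\leq\bv{\varphi}$. This relation is definable, and the forcing theorem for all formulas follows by the usual induction.

Let $W_\gamma$ be the value of $\dot L_\gamma$ in $V[G]$. For $\gamma<\gamma'$ in $C$, we have the following.
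\begin{itemize}
\item $\tup{W_\gamma,\in,A\cap\gamma}\models T$.
\item $\tup{W_\gamma,\in,A\cap\gamma}\prec\tup{W_{\gamma'},\in,A\cap\gamma'}$.
\item $W_\gamma$ is transitive, its ordinals are those below $\gamma$, and its bounded subsets of $\kappa$ belong to $b$.
\end{itemize}
Indeed, taken one formula at a time, each of these is a $\Delta_0$ assertion $\varphi$ about the values of fixed names. The sentence
$$\bigl((\gamma\in\dot C)\wedge(\gamma'\in\dot C)\bigr)\to\bv{\varphi}$$
is true in all worlds, and so it belongs to $G$.

By lemma~\ref{L.bound} and density, every element of $V[G]$ belongs to $W_\gamma$ for some $\gamma\in C$. In particular $C$ is unbounded. Thus $\tup{V[G],\in,A}$ is the union of an elementary chain of models of $T$, and so it satisfies $T$. The last item shows that it has no new ordinals and no new bounded subsets of $\kappa$.
\end{proof}

The two cases together give the first main theorem. The choice $\kappa=\omega$ is always available, so no fragment of choice is being assumed.

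\begin{theorem}\label{T.main}
Assume $\ZF+\VS$, and let $\kappa$ be regular with $\DC_{<\kappa}$. There is a class forcing, definable from $\kappa$ and satisfying the forcing theorem, which adds no ordinals and no bounded subsets of $\kappa$, and which adds a class $A\subseteq\Ord$ such that $V[G]$, with the classes definable from $A$, satisfies $\GBC+\VP$. In particular, $V[G]\models\ZFC+\VS$.
\end{theorem}

\begin{proof}
If there is a proper class of rank-Berkeley cardinals, use theorem~\ref{T.Berkeley}. Otherwise, by theorem~\ref{T.dichotomy}, we may use theorem~\ref{T.tame}. In that extension, global choice provides a class $A\subseteq\Ord$ with $V[G]=L[A]$, and then $\tup{V[G],\in,A}\models T$.
\end{proof}

\section{Keeping the ground model as a class}

In Hamkins's theorem and in theorem~\ref{T.tame}, the ground model is one of the classes of the resulting model of $\GBC+\VP$. We can now say exactly when this is always achievable. The obstruction is Mohammd's model of $\ZF+\VS$ in which $\Ord$ is not Mahlo \cite{Moh24}, whose short construction I include.

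\begin{theorem}\label{T.class}
The following are equivalent.
\begin{enumerate}
\item $\ZF$ refutes the existence of a proper class of rank-Berkeley cardinals.
\item Every countable model of $\ZF+\VS$ has a class forcing extension that, with all its classes, satisfies $\GBC+\VP$.
\item Every countable model of $\ZF+\VS$ is a transitive class, containing all the ordinals, of some model of $\GBC+\VP$.
\end{enumerate}
\end{theorem}

\begin{proof}
($1\to2$) This follows from theorems~\ref{T.dichotomy} and~\ref{T.tame}.

($2\to3$) The ground model is the value of a class name.

($3\to1$) Suppose that $M$ is a countable model of $\ZF$ with a proper class of rank-Berkeley cardinals. We may assume that in $M$ no inaccessible cardinal is a limit of rank-Berkeley cardinals. For if there is one, replace $M$ by $V_\mu^M$, where $\mu$ is the least inaccessible such that $V_\mu^M$ has a proper class of rank-Berkeley cardinals. This works because being rank-Berkeley is downward absolute to inaccessible ranks.

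We check inside $M$ that $\VS$ holds. Let $\mathcal M$ be a definable proper class of structures whose language and defining parameters lie in $V_\zeta$. Let $r$ enumerate the ranks of its members in increasing order. Take a rank-Berkeley $\delta>\zeta$ and a limit $\lambda>r(\delta)$ such that the definition of $\mathcal M$ is absolute to $V_\lambda$. Let $j:V_\lambda\to V_\lambda$ be elementary with critical point $\mu$ between $\zeta$ and $\delta$. Then $j$ elementarily embeds any member of $\mathcal M$ of rank $r(\mu)$ into a member of the larger rank $r(j(\mu))$.

Now suppose that $M$ is a class of a model $W$ of $\GBC+\VP$, as in statement 3. The limits of the rank-Berkeley cardinals of $M$ form a closed unbounded class of $W$. In $\GBC+\VP$, every such class contains an extendible cardinal \cite[theorem 6]{Ham16}. So one of these limits is inaccessible in $W$, and therefore in $M$, contrary to our choice of $M$.
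\end{proof}

Theorem~\ref{T.class} settles the version of the problem in which all classes of the extension must obey $\VP$. It leaves an intermediate version, which I have not been able to decide.

\begin{question*}
If there is a proper class of rank-Berkeley cardinals, must there be a tame class forcing that forces $\ZFC+\VS$, where the scheme is asserted only in the pure language of set theory?
\end{question*}

\section{Conservativity of the principle over the choiceless scheme}

Because theorem~\ref{T.main} extends the given model, it carries information about ordinals and reals in addition to consistency.

\begin{corollary}\label{C.heights}
Every countable transitive model of $\ZF+\VS$ is contained in a countable transitive model of $\GBC+\VP$ with the same ordinals. Hence the countable transitive models of the two theories have the same heights.
\end{corollary}

\begin{proof}
Apply theorem~\ref{T.main} with $\kappa=\omega$. Conversely, the sets of a model of $\GBC+\VP$ satisfy $\ZF+\VS$.
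\end{proof}

Full first-order conservativity is impossible here, since $\GBC$ proves the axiom of choice while $\ZF+\VS$, if consistent, does not \cite{dGW26}. But dependent choice is enough to recover it for $L(\RR)$.

\begin{corollary}\label{C.conservative}
For every sentence $\varphi$ in the language of set theory,
$$\GBC+\VP\vdash\varphi^{L(\RR)}\qquad\text{if and only if}\qquad\ZF+\DC+\VS\vdash\varphi^{L(\RR)}.$$
\end{corollary}

\begin{proof}
The theory on the left includes the one on the right. For the other direction, suppose that $\varphi^{L(\RR)}$ fails in a countable model $M$ of $\ZF+\DC+\VS$. In $M$ the cardinal $\omega_1$ is regular, and $\DC_{<\omega_1}$ holds by lemma~\ref{L.DC}. Theorem~\ref{T.main} with $\kappa=\omega_1$ extends $M$ to a model of $\GBC+\VP$ with the same ordinals and the same reals. The two models have the same $L(\RR)$, so $\GBC+\VP$ does not prove $\varphi^{L(\RR)}$.
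\end{proof}

\end{document}
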